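\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oK}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\neff}{n_{\mathrm{eff}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Gaussian Approximation for the Mutual Information of Non-Centered Non-Separable MIMO Channels at Every SNR}
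\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mutual information (MI) of a Rician multiple-input multiple-output (MIMO) channel with a non-separable variance profile is known to be asymptotically Gaussian when the signal-to-noise ratio (SNR) is fixed, the line-of-sight (LoS) matrix is bounded, and the two arrays grow proportionally. We remove all three conditions. For every size, LoS matrix and SNR, the MI is within a constant number of nats of an explicit Gaussian law in Wasserstein distance. The constant depends only on the ratio of the largest to the smallest variance, and the error tends to zero in the classical regime. The mean is the usual deterministic equivalent, and the variance is the known one, truncated at an explicit level. We also prove that the MI is asymptotically Gaussian uniformly in the SNR if and only if an explicit effective dimension diverges uniformly. For bounded LoS matrices and $M$ antennas, the central limit theorem holds for every SNR of order $o(M)$ and can fail when the SNR grows faster than $M$.
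\end{abstract}

\section{Introduction}
On a slowly fading multiple-input multiple-output (MIMO) link, the rate that can be sustained with a given reliability is a quantile of the mutual information (MI). Rate selection therefore needs the distribution of the MI. In suitable bases, both the Rician Weichselberger channel~\cite{weich} and the holographic MIMO channel~\cite{pizzo,zsl} are the sum of a deterministic line-of-sight (LoS) matrix and a matrix of independent Gaussian entries whose variances need not factorize. Such channels are called non-centered and non-separable.

Zhang, Song and Letaief~\cite[Theorem 1]{zsl} obtained a central limit theorem (CLT) for the MI of these channels, with a closed-form variance. They assume that the dimensions grow proportionally, that the LoS matrix has bounded norm, and that the signal-to-noise ratio (SNR) is fixed. These assumptions exclude natural cases. In the holographic model the effective SNR contains the product of the two antenna numbers, and a rank-one LoS matrix with a fixed Rician factor has unbounded norm. Their CLT is also centered at the exact mean, which is not evaluated on the scale of the fluctuations.

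\subsection{Existing Works}
Table~\ref{tab} lists the closest results.

\begin{table}[h]
\centering
\caption{Gaussian Approximations for the MI.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Correlation & LoS matrix & SNR & Dimensions\\ \hline
\cite{hln08} & non-separable & none & fixed & proportional\\ \hline
\cite{hkns} & separable & bounded & fixed & proportional\\ \hline
\cite{zsl} & non-separable & bounded & fixed & proportional\\ \hline
This work & non-separable & arbitrary & arbitrary & arbitrary\\ \hline
\end{tabular}
\end{table}

\textbf{First-order analysis:} Hachem \textit{et al.}~\cite{hln07} found the deterministic equivalent (DE) of the MI per antenna for the present model. For separable Rician channels with $M$ antennas at fixed SNR, Dumont \textit{et al.}~\cite{dumont} showed that the DE approximates the mean MI to order $M^{-1}$. Zhuang \textit{et al.}~\cite{zhuang} recently treated the mean MI of Rayleigh channels with a general covariance.

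\textbf{Second-order analysis:} The CLT of~\cite{zsl} builds on those for centered non-separable~\cite{hln08} and non-centered separable~\cite{hkns} matrices, both of which allow non-Gaussian entries. Li \textit{et al.}~\cite{llp} handled non-Gaussian separable channels with non-diagonal correlation, again at fixed SNR. At infinite SNR the question concerns a random determinant. Its logarithm is asymptotically Gaussian for centered independent and identically distributed (i.i.d.) entries~\cite{goodman,nv}, and shifts by a multiple of the identity are studied in~\cite{cl}. For correlated Hermitian matrices, Erd\H{o}s and Lee~\cite{el} proved a CLT for mesoscopic linear statistics. None of these results covers an arbitrary LoS matrix uniformly in the SNR.

\subsection{Challenges}
The DE is defined by $M+N$ coupled equations whose linearization can become singular at high SNR. With an arbitrary LoS matrix, the origin may lie inside the spectrum, at its edge, or next to an isolated singular value. In the last case the CLT can be false. An error bound that holds in all these cases cannot lose even a logarithm, because the variance itself is at most logarithmic in the dimension.

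\subsection{Contribution}
\begin{itemize}
\item We prove a non-asymptotic Gaussian approximation, with closed-form mean and variance, for all dimensions, LoS matrices and SNRs (Theorem~\ref{th1}). It contains the CLT of~\cite{zsl} and justifies the outage formula proposed there.
\item We give a necessary and sufficient condition for asymptotic normality uniformly in the SNR (Theorem~\ref{th2}). At a single SNR the condition is always sufficient. We prove that it is also necessary there, except when the noise power is comparable to the variance of one channel entry.
\end{itemize}

\subsection{Paper Organization}
Section~\ref{model} describes the channel and Section~\ref{main} states the results. Theorem~\ref{th1} is proved in Section~\ref{proof}. Section~\ref{examples} examines its sharpness, and Section~\ref{concl} lists what remains open. The appendices contain the derivative estimates and the proof of Theorem~\ref{th2}.

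\textit{Notations:} We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\odot$ for the entrywise product, and $\varsigma_1(A)\ge\dots\ge\varsigma_N(A)$ for singular values. The operator $\diag$ turns a vector into a diagonal matrix and extracts the diagonal of a matrix. The standard Gaussian distribution function is $\Phi$. The Wasserstein distance $d_W(X,X')$ is the supremum of $|\E f(X)-\E f(X')|$ over $1$-Lipschitz $f$. The relation $a\lesssim b$ means $a\le cb$, where $c$ depends only on the ratio $\kappa$ defined in \textbf{A.1} below, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{System Model and Problem Formulation}\label{model}
Consider the channel matrix
\[
H=A+Y\in\mathbb{C}^{N\times M},\qquad Y_{ij}\sim\mathcal{CN}(0,s_{ij})\ \text{independent},
\]
where $A$ is deterministic. In the notation of~\cite{zsl}, $s_{ij}=\sigma_{ij}^2/M$. With white Gaussian input, noise power $\zeta>0$ and a receiver that knows $H$, the MI in nats and the outage probability at rate $\mathsf R$ are
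\[
C(\zeta)=\log\det(I_N+\zeta^{-1}HH^H),\qquad P_{\rm out}(\mathsf R)=\PP(C(\zeta)\le \mathsf R).
\]
The Weichselberger and holographic models are reduced to this form in~\cite[Sec.~II]{zsl}. Since $H$ and $H^H$ give the same MI, we assume $N\le M$. Our aim is to approximate the law of $C(\zeta)$ uniformly in $N$, $M$, $A$ and $\zeta$.

\section{Main Results}\label{main}
We use a single assumption, which is also made in~\cite{zsl}.

\textbf{A.1}: $s:=\min_{i,j}s_{ij}>0$ and $\max_{i,j}s_{ij}\le\kappa s$.

\subsection{First-order Analysis}
Let $\Delta=\diag(\delta_j)$ and $\widetilde\Delta=\diag(\widetilde\delta_i)$ be the positive solution of
\begin{equation}\label{fp}
\begin{aligned}
\delta_j&=\textstyle\sum_i s_{ij}T_{ii}, &\quad T&=\big(\zeta(I+\widetilde\Delta)+A(I+\Delta)^{-1}A^H\big)^{-1},\\
\widetilde\delta_i&=\textstyle\sum_j s_{ij}\tT_{jj}, &\quad \tT&=\big(\zeta(I+\Delta)+A^H(I+\widetilde\Delta)^{-1}A\big)^{-1}.
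\end{aligned}
\end{equation}
The DE of~\cite{hln07} is
\[
\oC=-\log\det(\zeta T)+\log\det(I+\Delta)-\zeta\textstyle\sum_{i,j}s_{ij}T_{ii}\tT_{jj}.
\]

\subsection{Second-order Analysis}
\subsubsection{Notations}
For matrices of size $N+M$, the first $N$ indices form \emph{side 1} and the others form \emph{side 2}. Subscripts $11$, $12$, $21$, $22$ denote the corresponding blocks. Put
\[
S=\begin{bmatrix}0&(s_{ij})\\ (s_{ij})^T&0\end{bmatrix},\qquad
G=\begin{bmatrix}\zeta(I+\widetilde\Delta)&A\\ A^H&-(I+\Delta)\end{bmatrix}^{-1},\qquad K_{ab}=|G_{ab}|^2,
\]
and define
\begin{equation}\label{defs}
V=-\log\det(I-SK),\qquad \beta=\frac{\Tr T^2}{(s^{-1}+\Tr T)^2},\qquad
V_*=\min\Big\{V,\log\frac1\beta\Big\},\qquad \neff=\frac{\min\{V,1\}}{\beta}.
\end{equation}
Here $V$ is the variance of~\cite{zsl}. Indeed, $G_{11}=T$, $G_{12}=TA(I+\Delta)^{-1}$ and $G_{22}=-\zeta\tT$. Hence the matrix $B_M$ of that paper is
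\[
B_M=\begin{bmatrix}S_{21}&0\\0&I_M\end{bmatrix}K\begin{bmatrix}0&S_{12}\\ I_M&0\end{bmatrix},
\]
and $\det(I-B_M)=\det(I-SK)$ by Sylvester's identity.

\subsubsection{Distribution of the MI}
\begin{theorem}[Uniform Gaussian approximation]\label{th1}
Under \textbf{A.1}, there is a constant $c_\kappa$ depending only on $\kappa$ such that, for all $N\le M$, all $A$ and all $\zeta>0$,
\begin{equation}\label{mainbound}
d_W\big(C(\zeta),\,\cN(\oC,V_*)\big)\le c_\kappa\min\big\{1,\sqrt{\beta e^{V}}\big\}.
\end{equation}
Moreover, $\beta e^V\lesssim(\zeta/s+\zeta\Tr\tT)^{-1}$.
\end{theorem}

The proof is in Section~\ref{proof}. Let $\dist(\zeta)$ be the Kolmogorov distance from the law of $C(\zeta)$ to the set of all non-degenerate Gaussian laws. The next result, proved in Appendix~\ref{appB}, shows that $\neff$ acts as an effective dimension.

\begin{theorem}[Criterion for the CLT]\label{th2}
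Under \textbf{A.1},
\begin{equation}\label{nlow}
\neff\gtrsim \varsigma_N(A)^2/s+\Tr(I_M+\zeta^{-1}A^HA)^{-1}.
\end{equation}
Along any sequence of channels and noise powers with $\kappa$ fixed, the following hold.
\begin{enumerate}
\item If $\neff\ge e$, then $d_W\big((C(\zeta)-\oC)/\sqrt{V_*},\,\cN(0,1)\big)\lesssim(\log\neff)^{-1/2}$. Thus $\neff\to\infty$ implies the CLT.
\item If $\zeta/s$ has no limit point in $(0,\infty)$, then $\dist(\zeta)\to0$ if and only if $\neff\to\infty$.
\item For any sequence of thresholds $\zeta_{\max}\in(0,\infty]$, we have $\sup_{\zeta<\zeta_{\max}}\dist(\zeta)\to0$ if and only if $\inf_{\zeta<\zeta_{\max}}\neff\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Outage rate and outage probability]
Let $b$ be the right-hand side of~\eqref{mainbound}, and let $\mathsf R_q$ be the $q$-quantile of $C(\zeta)$. Then
\[
\int_0^1\big|\mathsf R_q-\oC-\sqrt{V_*}\,\Phi^{-1}(q)\big|\,dq\le b,\qquad
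\sup_{\mathsf R}\Big|P_{\rm out}(\mathsf R)-\Phi\Big(\frac{\mathsf R-\oC}{\sqrt{V_*}}\Big)\Big|\le \frac{b^{1/2}}{V_*^{1/4}}.
\]
\end{proposition}
\begin{proof}
On the line, $d_W$ equals the $L^1$ distance between the quantile functions, and also that between the distribution functions. The Gaussian density is at most $(2\pi V_*)^{-1/2}$. So a gap $t$ between the distribution functions forces $d_W\ge t^2\sqrt{2\pi V_*}/2$.
\end{proof}

\subsubsection{Comparison with Existing Works}\hfill

\textbf{1. Bounded LoS.} Let $\|A\|\le a$ and let the $s_{ij}$ be of order $1/M$, as in~\cite{zsl}. Then $\beta e^V=O(1/(M\zeta))$ and $\neff\gtrsim M\zeta/(\zeta+a^2)$. If $M\to\infty$ and $M\zeta\to\infty$, then $V_*=V$ eventually, $(C-\oC)/\sqrt V$ tends to $\cN(0,1)$, and $\E C-\oC=o(\sqrt V)$. The case of fixed $\zeta$ gives~\cite[Theorem 1]{zsl}, now with error $O(M^{-1/2})$.

\textbf{2. Unbounded LoS.} By~\eqref{nlow}, $\neff\gtrsim M-\operatorname{rank}A$. The CLT therefore holds uniformly in the SNR and in the LoS power whenever $M-\operatorname{rank}A\to\infty$.

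\textbf{3. Infinite SNR.} The bound~\eqref{mainbound} is uniform as $\zeta\downarrow0$, so it also applies to $\log\det(HH^H)$ with arbitrary $A$. For square i.i.d.\ Rayleigh channels, $V$ diverges while $V_*$ tends to the classical value $\log N$.

\section{Proof of Theorem~\ref{th1}}\label{proof}
We reveal $Y$ along a Brownian path. At each time we treat the revealed part as LoS and recompute the DE and the variance for the part not yet revealed. The idea is related to the interpolation between Gaussian matrices and their free models in~\cite{cgp,bbh} and to the method of characteristics in~\cite{hl,sw}. Positivity arguments for $I-SK$ go back at least to~\cite{hln08}. We combine them with Doeblin's device of splitting a constant off a positive kernel.

Dividing $H$ by $\sqrt s$ and $\zeta$ by $s$, we assume from now on that $1\le s_{ij}\le\kappa$. Put $k=M-N$ and $L_\zeta(H)=\log\det(\zeta I+HH^H)$. Let $Y_t$ be a matrix of independent complex Brownian motions with variances $ts_{ij}$. A \emph{state} $(A,\tau,\zeta)$ stands for the channel $A+Y_\tau$ at noise power $\zeta$.

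Let $e_1,e_2$ be the indicator vectors of the two sides. For a state, \eqref{fp} becomes
\begin{equation}\label{dyson}
G=\left(\diag(z)+\begin{bmatrix}0&A\\A^H&0\end{bmatrix}\right)^{-1}=:\begin{bmatrix}Q&R\\R^H&-\tQ\end{bmatrix},\qquad
g=\diag G,\qquad z=\zeta e_1-e_2-\tau Sg,
\end{equation}
where $z$ is positive on side 1 and negative on side 2.

A solution exists by Brouwer's theorem, since $0\preceq Q\preceq I/\zeta$ and $0\preceq\tQ\preceq I$. For uniqueness, take two solutions and the least $t\ge1$ with $z'\le tz$ on side 1 and $|z'|\ge|z|/t$ on side 2. Then $Q'\succeq Q/t$ and $\tQ'\preceq t\tQ$, so~\eqref{dyson} makes both inequalities strict unless $t=1$. Exchanging the solutions gives $z=z'$.

Block inversion gives the Ward identity $G\diag(|z|)G=Q\oplus\tQ$, as well as $|z|^Tg=-k$. With $x=\Tr Q$ and $D=\Tr\tQ$, we obtain
\begin{equation}\label{ward}
K|z|=|g|,\qquad |z|=\zeta e_1+e_2+\tau S|g|,\qquad D=k+\zeta x.
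\end{equation}
In particular $\tau SK|z|<|z|$, so $\tau SK$ has spectral radius less than one. By the implicit function theorem, $z$ is a smooth function of the state, including at $\tau=0$. Define
\[
\oL=-\log|\det G|+\tfrac\tau2g^TSg,\qquad V=-\log\det(I-\tau SK),\qquad \oK=K(I-\tau SK)^{-1},\qquad y=e_1^T\oK e_1.
\]
At $\tau=1$ we have $\oL=\oC+N\log\zeta$. At $\tau=0$ we have $\oL=L_\zeta(A)$ and $V=0$. Differentiating~\eqref{dyson} gives
\begin{equation}\label{ders}
\partial_\zeta\oL=x,\qquad \partial_\tau\oL=-\tfrac12g^TSg\in[0,\kappa xD],\qquad \partial_\zeta x=-y,\qquad \partial_\tau g=\oK Sg.
\end{equation}

Now split $S=S'+e_1e_2^T+e_2e_1^T$, so that $0\le S'\le(1-1/\kappa)S$ entrywise. Set
\begin{gather*}
P=(I-\tau S'K)^{-1},\qquad V'=\log\det P,\qquad r_{ll'}=e_l^TKPe_{l'},\qquad r=r_{11},\\
\tw=1+\tau x,\qquad \omega=\zeta+\tau D=\zeta\tw+\tau k,\qquad m=\omega+\zeta\tw,\qquad
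\mu=\tau\sqrt y/\tw,\qquad \eps=\mu/\sqrt{\tw}.
\end{gather*}
The scaling $(A,\tau,\zeta)\mapsto(cA,c^2\tau,c^2\zeta)$ preserves $V$, $\mu$, $\eps$ and the law of $L_\zeta(A+Y_\tau)-\oL$. The following identities isolate the singular part of $V$ in a scalar expression without cancellations.

\begin{lemma}\label{ident}
For every state,
\[
V=V'+\log\frac{\tw^2}{1+\tau mr},\qquad y=\frac{r\tw^2}{1+\tau mr},\qquad \mu^2=\frac{\tau^2r}{1+\tau mr}\le\frac\tau\omega .
\]
\end{lemma}
\begin{proof}
The matrix $KP$ is symmetric. The formulas for a rank-two update give $V=V'-\log d$ and $y=r/d$, where $d=(1-\tau r_{12})^2-\tau^2rr_{22}$. By~\eqref{ward}, $|z|=P(\omega e_1+\tw e_2)$. Hence $x=\omega r+\tw r_{12}$ and $D=\omega r_{12}+\tw r_{22}$, that is,
\begin{equation}\label{r12}
1-\tau r_{12}=\frac{1+\tau\omega r}{\tw},\qquad \tau r_{22}=\frac{\omega(1-\tau r_{12})-\zeta}{\tw}.
\end{equation}
Substitution yields $d=(1+\tau mr)/\tw^2$.
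\end{proof}

\begin{lemma}\label{sizes}
Let $\tau=1$, $\Theta=\omega\tw$, $\varsigma_i=\varsigma_i(A)$ and $\beta_0=\sum_i(\Theta+\varsigma_i^2)^{-2}$. Then
\begin{gather*}
0\le V'\lesssim1,\qquad \beta\asymp\beta_0\asymp r/\tw^2,\qquad \beta e^V\asymp\mu^2,\\
\tw D\asymp k+\sum_i\frac{\Theta}{\Theta+\varsigma_i^2},\qquad \neff\gtrsim\varsigma_N^2+\tw D.
\end{gather*}
\end{lemma}

These two lemmas already give the last assertion of Theorem~\ref{th1}.

Let $X_\alpha$ run over the $2NM$ Hermitian matrices $\sqrt{S_{ab}/2}\,(E_{ab}+E_{ba})$ and $\mathrm{i}\sqrt{S_{ab}/2}\,(E_{ab}-E_{ba})$. Here $a$ is on side 1, $b$ is on side 2, and the $E_{ab}$ are matrix units. For every matrix $B$,
\begin{equation}\label{cov}
\textstyle\sum_\alpha X_\alpha BX_\alpha=\diag(S\diag B).
\end{equation}
Write $\partial_\alpha$ for the derivative in $A$ along the $12$ block of $X_\alpha$, including the induced change of $z$, and put $\nabla=(\partial_\alpha)_\alpha$. The process $(A+Y_t,\tau-t,\zeta)$ has generator $\cA=\frac12\sum_\alpha\partial_\alpha^2-\partial_\tau$.

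\begin{lemma}\label{drift}
Let $v=\tau|\nabla\oL|^2$. At every state with $\tau>0$ and $\mu\le1$,
\[
v+\eps^2\lesssim V,\qquad \tau|\cA\oL|\lesssim\eps,\qquad \sqrt\tau\,|\nabla V|+|\tau\cA V+v|\lesssim\eps\sqrt V,
\]
and $\sqrt\tau\,|\nabla f|+\tau|\cA f|\lesssim\sqrt\eps$ for $f=\log x$ and $f=\log y$.
\end{lemma}

Lemmas~\ref{sizes} and~\ref{drift} are proved in Appendix~\ref{appA}. Fix the profile and a number $\zeta_0>0$, and consider only states with $\zeta\ge\zeta_0\tau$. Let
\[
\cW(\eta)=\sup\big\{d_W\big(L_\zeta(A+Y_\tau),\cN(\oL,V)\big):\ \mu\le\eta\big\}.
\]
This supremum is finite. To see this, scale to $\tau=1$. Then $L_\zeta$ is $\sqrt{N/\zeta_0}$-Lipschitz, \eqref{ders} gives $0\le\oL-L_\zeta(A)\le\kappa NM/\zeta_0$, and $V\le V'+2\log(1+N/\zeta_0)$. In the three steps below we bound $\cW$ with constants that do not depend on $\zeta_0$.

\subsection{Step 1: States with small $\mu$}
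We show that there is $\eta_0\in(0,1/3]$, depending only on $\kappa$, such that
\begin{equation}\label{step1}
\cW(\eta)\lesssim\eta\,\big(1+\cW(3\eta)\big)\qquad(\eta\le\eta_0).
\end{equation}
Start the process from a state $(A,\tau_0,\zeta)$ with $\mu\le\eta$, and let $x_0,y_0$ be the initial values of $x,y$. Stop it at the first time $\sigma$ at which $x$ or $y$ has doubled or halved, or at $\sigma=\tau_0$ if this does not happen. Up to time $\sigma$ we have $\mu\le3\eta$ and $\eps\lesssim\tau\sqrt{y_0}\,(1+\tau x_0)^{-3/2}$, where $\tau=\tau_0-t$. Therefore
\begin{equation}\label{ints}
\int_0^\sigma\eps^{j}\,\frac{dt}{\tau}\lesssim\big(\sqrt{y_0}\min\{\tau_0,1/x_0\}\big)^j\lesssim\eta^j,\qquad j\in\{\tfrac12,1\}.
\end{equation}
By Lemma~\ref{drift}, the stopped processes $\log x$ and $\log y$ have total drift $\lesssim\sqrt\eta$ and quadratic variation $\lesssim\eta$. For small $\eta_0$, Doob's inequality gives $\PP(\sigma<\tau_0)\lesssim\eta$.

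Let $f$ be $1$-Lipschitz. By mollification we may assume that all its derivatives are bounded. Let $\psi(u,V)$ be the mean of $f$ under $\cN(u,V)$, and let $\psi_j=\partial_u^j\psi$. Then $\partial_V\psi=\psi_2/2$, and $|\psi_j|\lesssim V^{-(j-1)/2}$ for $1\le j\le4$. The function $\Psi=\psi(\oL,V)$ satisfies
\[
\cA\Psi=\psi_1\,\cA\oL+\tfrac12\psi_2\,(\cA V+|\nabla\oL|^2)+\tfrac12\psi_3\,\nabla\oL\cdot\nabla V+\tfrac18\psi_4\,|\nabla V|^2 .
\]
Lemma~\ref{drift} gives $|\cA\Psi|\lesssim\eps/\tau$ up to time $\sigma$, and $\nabla\Psi$ is bounded there. It\^o's formula and~\eqref{ints} yield $|\E\Psi_\sigma-\Psi_0|\lesssim\eta$.

If $\sigma=\tau_0$, then $\Psi_\sigma=f(L_\zeta(A+Y_{\tau_0}))$. If $\sigma<\tau_0$, the strong Markov property shows that $\Psi_\sigma$ is within $\cW(3\eta)$ of the conditional mean of $f(L_\zeta(A+Y_{\tau_0}))$. This proves~\eqref{step1}.

\subsection{Step 2: Reduction of an arbitrary state to one with small $\mu$}
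Fix $\eta\le\eta_0$ and put $\Lambda=2/\eta^2$. We show that every state with $\tau=1$ satisfies
\begin{equation}\label{step2}
d_W\big(L_\zeta(H),\cN(\oL,V_*)\big)\lesssim\big(\Lambda+\cW(\eta)\big)\log\Lambda .
\end{equation}
We use two facts. First, $d_W(\cN(u,V_1),\cN(u,V_2))\le|V_1-V_2|^{1/2}$. Second, $|V-V_*|\lesssim1$ when $\mu\le1$, by Lemma~\ref{sizes}.

If $\omega\ge\Lambda$, then $\mu\le\eta$ and~\eqref{step2} follows. So let $\omega<\Lambda$. For any $\tau$, Lemma~\ref{ident} and $m\ge2\zeta\tw$ give $-\zeta\partial_\zeta\log\tw=\tau\zeta\tw r/(1+\tau mr)\le1/2$. Hence
\begin{equation}\label{mono}
\sqrt\zeta\,\tw\ \text{ and }\ \omega\ \text{ increase with }\zeta,\qquad 0\le\oL(\zeta')-\oL(\zeta)\le2\zeta'\tw(\zeta')\quad(\zeta\le\zeta'),
\end{equation}
where the last bound follows by integrating $x\le\tw$ at $\tau=1$. Choose $\zeta_1>\zeta$ with $\omega(\zeta_1)=\Lambda$. At $\zeta_1$ we have $\mu\le\eta$, and $|\oL(\zeta_1)-\oL(\zeta)|\le2\Lambda$. It remains to compare the variances and the random variables at $\zeta$ and $\zeta_1$.

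\subsubsection{The variances}
Since $\Theta=\zeta\tw^2+k\tw$,
\begin{equation}\label{dtheta}
\partial_\zeta\Theta=\tw^2-my=\frac{\tw^2}{1+mr}.
\end{equation}
Let $J=\tw^{-2}+\beta_0$. We have $|\partial_\zeta\beta_0|\le2\beta_0^{3/2}\partial_\zeta\Theta$ and $J\ge2\sqrt{\beta_0}/\tw$. Thus
\[
|\partial_\zeta\log J|\lesssim\sqrt{\beta_0}\,\partial_\zeta\Theta+\frac{y}{\tw^2\sqrt{\beta_0}}\asymp\frac{\sqrt r\,\tw}{1+mr}\le\frac{\tw}{\sqrt m}\le\frac{\sqrt{\zeta\tw}}{\zeta}.
\]
By~\eqref{mono}, $\zeta\tw\le\Lambda\sqrt{\zeta/\zeta_1}$ on $(0,\zeta_1]$, so the last expression has integral at most $4\sqrt\Lambda$ there. On the same interval $m\le2\Lambda$, and $e^{-V_*}\asymp(1+mr+r)/\tw^2$ gives $J\lesssim e^{-V_*}\lesssim\Lambda J$. It follows that $|V_*(\zeta)-V(\zeta_1)|\lesssim\sqrt\Lambda$.

\subsubsection{The random variables}
Let $t_0=\zeta_1/(2\kappa\Lambda)\le1/2$ and $H'=A+Y_{1-t_0}$. Then $H-H'$ is distributed as the sum of an i.i.d.\ $\mathcal{CN}(0,t_0)$ matrix and an independent circularly symmetric matrix.

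By the Cauchy--Binet formula, $\log\det(HH^H)$ is plurisubharmonic in $H$. Removing an independent circularly symmetric summand therefore cannot raise its mean. Condition on $H'$, pass to its singular bases, and remove everything from $H-H'$ except the diagonal of the i.i.d.\ matrix. With $\xi\sim\mathcal{CN}(0,1)$ and $\varsigma_i'=\varsigma_i(H')$, we get
\[
\E[L_\zeta(H)\mid H']\ge\sum_i\E_\xi\log|\varsigma'_i+\sqrt{t_0}\,\xi|^2\ge\sum_i\log\max\{\varsigma_i'^2,t_0/2\}.
\]
The last step uses Jensen's formula and $\E\log|\xi|^2>-\log2$. Treating $u\le\zeta_1$ and $u>\zeta_1$ separately, one checks that
\[
\log\frac{\zeta_1+u}{\max\{u,t_0/2\}}\lesssim\log\Lambda\cdot\log\frac{2\zeta_1+u}{\zeta_1+u}\qquad(u\ge0).
\]
Consequently
\begin{equation}\label{psh}
\E L_{\zeta_1}(H')-\E L_\zeta(H)\lesssim\log\Lambda\cdot\E\big[L_{2\zeta_1}(H')-L_{\zeta_1}(H')\big].
\end{equation}

We next evaluate the means that involve $H'$. At any state, $|Sg|\le(\kappa D/\zeta)(\zeta e_1+e_2)$, and $\oK(\zeta e_1+e_2)=|g|$ by~\eqref{ward}. So~\eqref{ders} gives $|\partial_\tau(1/D)|\le\kappa/\zeta$. At noise power $\zeta_1$, where $D(1)\le\Lambda$, this implies $\frac23D(1)\le D(\tau)\le2\Lambda$ for $\tau\in[1-t_0,1]$. Hence $\omega/\tau\ge\frac23\Lambda$ on this interval.

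By Lemma~\ref{ident} and~\eqref{mono}, both $(A,1-t_0,\zeta_1)$ and $(A,1-t_0,2\zeta_1)$ have $\mu\le\eta$. By~\eqref{ders}, their values of $\oL$ are within $4\Lambda$ of $\oL(A,1,\zeta_1)$. Thus $\E L_{\zeta_1}(H')$, $\E L_{2\zeta_1}(H')$ and $\E L_{\zeta_1}(H)$ are all within $4\Lambda+\cW(\eta)$ of the same number. Since $L_{\zeta_1}\ge L_\zeta$, inequality~\eqref{psh} gives
\[
\E|L_{\zeta_1}(H)-L_\zeta(H)|\lesssim(\Lambda+\cW(\eta))\log\Lambda .
\]
The triangle inequality now proves~\eqref{step2}.

\subsection{Step 3: Closing the estimate}
By~\eqref{step2}, $\cW(1)\lesssim(\Lambda+\cW(\eta))\log\Lambda$. Inserting this into~\eqref{step1} gives
\[
\cW(\eta)\lesssim\eta\log(2/\eta^2)\,\big(\eta^{-2}+\cW(\eta)\big).
\]
Choose $\eta$, depending only on $\kappa$, so that the resulting coefficient of $\cW(\eta)$ on the right is at most $1/2$. Because $\cW(\eta)$ is finite, we obtain $\cW(\eta)\lesssim1$ for this $\eta$.

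Now~\eqref{step2} bounds the left-hand side of~\eqref{mainbound} by a constant, and $\cW(1)\lesssim1$. Then~\eqref{step1} gives $\cW(\eta)\lesssim\eta$ for all $\eta\le\eta_0$. When $\beta e^V$ is below a small constant, we have $V_*=V$ and $\mu\le\eta_0$, so the error is $\lesssim\mu\asymp\sqrt{\beta e^V}$. Since $\zeta_0$ was arbitrary, Theorem~\ref{th1} follows.\hfill$\square$

\section{Examples}\label{examples}
\subsection{Accuracy of the Bound}
Let $A=0$ and $s_{ij}=1$, and let $\zeta\downarrow0$. Then $\det(HH^H)$ is a product of independent gamma variables with shapes $k+1,\dots,M$~\cite{goodman}.

If $N=M$, then $\oL\to N\log N-N$ and $V_*\to\log N$, whereas the exact mean is $N\log N-N+\frac12+O(1/N)$. So the constant term in~\eqref{mainbound} cannot be replaced by one that vanishes with the dimension.

If $N=1$, then $\beta\to M^{-2}$, $V\to\log\frac M{M-1}$, and $\oL$ is within $O(M^{-2})$ of the exact mean. The third cumulant is $-M^{-2}+O(M^{-3})$. The test function $M^{-1/2}\sin(\sqrt M(u-\oL))$ then shows that $d_W$ is at least of order $1/M$. So the term $\sqrt{\beta e^V}$ is attained as well.

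The dependence on $\kappa$ cannot be removed. As a square profile tends to a diagonal one, the channel splits into $N$ scalar channels and $\E C-\oC$ becomes proportional to $N$.

\subsection{Failure of Gaussianity}
Let $N=M$, $s_{ij}=1/M$ and $A=\diag(2,\dots,2,0)$. This channel satisfies all three assumptions of~\cite{zsl}. In the units $s=1$, the fixed-point equations read
\[
1-\frac1{\tw}=\frac1\Theta+\frac{M-1}{\Theta+4M},\qquad \Theta=\zeta\tw^2 .
\]
If $\Theta>4$, then $\tw<2$ and so $\zeta>1$. Thus $\zeta\le1$ forces $\Theta\le4$, $\beta\ge1/16$ and $\neff\le16$. Returning to the original units, Theorem~\ref{th2} shows that no centering and scaling makes the MI asymptotically Gaussian when $M\zeta\to0$. The scale $\zeta=1/M$ in the first comparison of Section~\ref{main} is therefore the true threshold.

\section{Conclusion and Future Works}\label{concl}
The Gaussian approximation for non-centered non-separable channels is accurate to within a constant number of nats for all sizes, LoS matrices and SNRs, once the variance is truncated at $\log(1/\beta)$. Asymptotic normality is governed by $\neff$.

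Three questions remain. We have not proved that $\neff\to\infty$ is necessary at a single SNR when $\zeta/s$ converges to a finite positive limit. The bound~\eqref{mainbound} is attained in the examples above, but it is not of the exact order for every channel. Finally, the proof uses Gaussian fading throughout.

\appendices
\section{Proofs of Lemmas~\ref{sizes} and~\ref{drift}}\label{appA}
By scaling, it suffices to work at a state with $\tau=1$. Put $\phi_l=Pe_l$ and $U=\tau PS'$. The matrix $U$ is symmetric and $P=I+UK$.

\subsection{Normalization and Proof of Lemma~\ref{sizes}}
Let $Z$ be the value of $\diag(|z|)$ at this state. It is held constant when we differentiate. Its entries are $\asymp\omega$ on side 1 and $\asymp\tw$ on side 2. Throughout this appendix we make the replacements
\begin{gather*}
G\to Z^{1/2}GZ^{1/2},\qquad X_\alpha\to Z^{-1/2}X_\alpha Z^{-1/2},\qquad K\to ZKZ,\qquad g\to Zg,\qquad P\to Z^{-1}PZ,\\
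F\to Z^{-1}FZ^{-1}\quad(F=S,S',U),\qquad f\to Z^{-1}f\quad(f=z,e_l,\phi_l).
\end{gather*}
The matrix identities keep their form. The scalars, such as $x=e_1^Tg$, $D=-e_2^Tg$, $r$ and $V$, keep their values.

At the state we now have $z_a=\pm1$, and $S_{ab}\asymp\theta:=1/\Theta$ for $a,b$ on opposite sides. Also $Q=(I+\widehat A\widehat A^H)^{-1}$, $\tQ=(I+\widehat A^H\widehat A)^{-1}$ and $R=Q\widehat A$, where $\varsigma_i(\widehat A)^2\asymp\theta\varsigma_i^2$. Set
\[
p=\|Q\|_F^2,\qquad \tp=\|\tQ\|_F^2=p+k,\qquad w=\|R\|_F^2,\qquad \rho=\|Q\|,\qquad \nu=\theta w+\theta^2p\tp .
\]
Since $RR^H=Q-Q^2$, we have $\Tr Q=p+w\asymp\omega x$ and $\Tr\tQ=\tp+w\asymp\tw D\le\Theta$. Together with $p\le\rho\Tr Q$, this gives
\begin{equation}\label{basic}
\theta(\tp+w)\lesssim1,\qquad \nu\lesssim1,\qquad \theta p\lesssim\rho,\qquad \|R\|^2\le\rho\le\min\{1,\sqrt p\},\qquad \|R^HR\|_F\le\sqrt p .
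\end{equation}

For a real vector $f$, let $|f|_l$ be its largest modulus on side $l$. We say that $f$ has \emph{type 1} if $|f|_1\lesssim1$ and $|f|_2\lesssim\theta p$. It has \emph{type 2} if $|f|_2\lesssim1$ and $|f|_1\lesssim\theta\tp$.

We claim that $P$ maps a bounded vector $f_0$ supported on side $l$ to a vector $f$ of type $l$. By~\eqref{ward}, the row sums of $S'K$ are at most $1-1/\kappa$, so $f$ is bounded. For $l=1$, the equation $f=f_0+S'Kf$ gives $|f|_2\le\kappa\theta p|f|_1+(1-1/\kappa)|f|_2$, which proves the claim. The case $l=2$ is the same.

Thus $\omega\phi_1$ has type 1 and $\tw\phi_2$ has type 2. A column of $U/\theta$ has the type opposite to the side of its index. In particular, the entries of $U$ in the blocks $11$, $12$, $22$ are
\begin{equation}\label{Ubd}
\lesssim\theta^2\tp,\qquad\lesssim\theta,\qquad\lesssim\theta^2p,
\end{equation}
respectively. Since also $\phi_1\ge e_1$, we have $r\asymp p/\omega^2$. Hence $\beta$, $\beta_0$ and $r/\tw^2$ are all $\asymp\theta^2p$. The power series of the logarithm has nonnegative terms here, so
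\[
0\le V'\le\Tr UK\lesssim\nu,\qquad V\ge\Tr SK+\tfrac12\Tr(SK)^2\gtrsim\nu .
\]
Lemma~\ref{ident} now gives $\beta e^V\asymp\mu^2$, and the estimate for $\tw D$ is that for $\Tr\tQ$. Finally, $\neff\gtrsim\nu/(\theta^2p)=\tp+\Theta w/p$. We have $w/p\ge\varsigma_N(\widehat A)^2$ and $w^2\lesssim\Theta w\le\tp\cdot\Theta w/p$. Therefore $\neff\gtrsim\varsigma_N^2+\tp+w$, and Lemma~\ref{sizes} is proved.

\subsection{Scalar Inequalities}
Assume from now on that $\mu\le1$. Differentiation gives $\partial_\alpha\oL=\Tr GX_\alpha$, so $v=\Tr SK\asymp\theta w$. Put
\[
\gamma=\frac{1+mr}{\tw}\asymp\frac1{\tw}+\theta p,\qquad h=\frac{\theta\sqrt p}{\gamma},\qquad \lambda=\sqrt{\min\{\theta\rho,v\}} .
\]
From $\theta k\le1/\tw\le\gamma$, $\theta(p+w)\asymp1-1/\tw$ and $\eps^2=r/(\gamma\tw^2)$ we get
\begin{equation}\label{sc1}
\theta\tp\lesssim\gamma\lesssim1,\qquad \max\{\gamma,v\}\asymp1,\qquad \eps\asymp h\sqrt\gamma,\qquad h\lesssim\mu\le1 .
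\end{equation}
These imply
\begin{equation}\label{sc2}
\begin{gathered}
\lambda^2\le\theta\rho\le\theta\sqrt p\lesssim\min\{\eps,\gamma\},\qquad \theta\sqrt{\tp}\lesssim1,\qquad \sqrt\theta\,\|R\|+\sqrt{\theta\rho v}\lesssim\lambda,\\
\lambda h\lesssim\eps\sqrt v,\qquad h+\theta p/\gamma\lesssim\sqrt\nu .
\end{gathered}
\end{equation}
The bound on $\lambda h$ holds because $\lambda^2\lesssim\min\{\gamma,v\}\asymp\gamma v$. The last bound is clear if $v\asymp1$. If $\gamma\asymp1$, it reduces to $\theta^2p\lesssim\nu$. This is clear for $\tp\ge1/4$. For $\tp<1/4$ we have $Q\preceq I/2$, so $\sqrt p\le\Tr Q\le2w$ and $\theta^2p\lesssim v$.

In particular $v+\eps^2\lesssim\nu\lesssim V$, which is the first claim of Lemma~\ref{drift}. Below, \eqref{basic}, \eqref{sc1} and~\eqref{sc2} are used without further mention.

\subsection{Derivatives of the Fixed Point}
For families indexed by $\alpha$, the modulus of an entry and the Frobenius norm are square-summed over $\alpha$. Let $[f]=\sqrt p\,|f|_1+\sqrt{\tp}\,|f|_2$. Then $[f]\lesssim\sqrt p$ for type 1 and $[f]\lesssim\sqrt{\tp}$ for type 2. For a real vector or family $f$, the matrix $W=G\diag(f)G$ satisfies
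\begin{equation}\label{Wbd}
\begin{gathered}
\|W_{11}\|_F\le\sqrt p\,(\rho|f|_1+|f|_2),\qquad \|W_{22}\|_F\le[f],\\
\|W_{12}\|_F\le\min\big\{\|R\|\,[f],\ \sqrt w\,(\rho|f|_1+|f|_2)\big\}.
\end{gathered}
\end{equation}
This follows by multiplying out the blocks. For the terms with two factors $R$, use $\|R\diag(f)R^H\|_F^2=\sum_{a,b}f_af_b|(R^HR)_{ab}|^2$ and its analogue for $R^H$.

Let $Z_\alpha=\diag(\partial_\alpha z)$, $\Xi_0=\sum_\alpha X_\alpha GZ_\alpha$ and $\Xi=\Xi_0+\Xi_0^H+\sum_\alpha Z_\alpha GZ_\alpha$. We have $\cA z=Sg-S\cA g$. By~\eqref{cov}, the term $Sg$ cancels $\sum_\alpha X_\alpha GX_\alpha$, and so
\begin{equation}\label{AG}
\partial_\alpha G=-G(X_\alpha+Z_\alpha)G,\qquad \cA G=G\Xi G+G\diag(S\cA g)G,\qquad \cA\oL=-\tfrac12\Tr G\Xi_0 .
\end{equation}
Both $\dot g=\partial_\alpha g$ and $\dot g=\cA g$ therefore solve
\[
\dot g=u-K\dot z,\qquad \dot z=-S\dot g,
\]
with $u=-\diag(GX_\alpha G)$ and $u=\diag(G\Xi G)$, respectively. Put $\dot x=e_1^T\dot g$. The relation $D=k+\zeta x$ gives $e_2^T\dot g=-\zeta\dot x$. Splitting $S$ and using~\eqref{r12}, we find
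\[
\dot z=-Uu+\dot x\,(\zeta\phi_1-\phi_2),\qquad \gamma\,\dot x=\phi_1^Tu .
\]
Suppose that $|f^Tu|\lesssim b\,[f]$ for all $f$. Since $\zeta/\omega\le1/\tw$, it follows that
\begin{equation}\label{resp}
|\dot x|\lesssim b\min\{h\tw,x\},\qquad |\dot z|_1\lesssim b\,(h+\theta\sqrt{\tp}),\qquad |\dot z|_2\lesssim bh .
\end{equation}
Here $|\dot x|\lesssim b\sqrt p/(\omega\gamma)=bh\tw$. This is $\lesssim bx$ because $\tw\le2x$ if $x\ge1$, while $\gamma\ge1/2$ and $\sqrt p\lesssim\omega x$ if $x\le1$.

\subsubsection{First derivatives}
For Hermitian $B$,
\begin{equation}\label{grad}
\textstyle\sum_\alpha|\Tr BGX_\alpha G|^2\lesssim\theta\,\|(GBG)_{12}\|_F^2 .
\end{equation}
By~\eqref{Wbd}, the bounds~\eqref{resp} apply to $\nabla g$ with $b=\lambda$. Writing $\Gamma_l=|\nabla z|_l$, we get
\begin{equation}\label{Gam}
\Gamma_1\lesssim\lambda,\qquad \Gamma_2\lesssim\min\{\lambda,\eps\},\qquad \rho\Gamma_1\le[\nabla z]\lesssim\lambda h\sqrt{\tp}\lesssim\eps\min\{1,\sqrt{\tp}\}.
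\end{equation}

\subsubsection{Second derivatives}
Column $a$ of $\Xi_0$ is the product of $\sum_\alpha(\partial_\alpha z_a)X_\alpha$ and column $a$ of $G$. The first factor is block off-diagonal and has norm $\lesssim\sqrt\theta\,|\nabla z_a|$. So the diagonal blocks of $\Xi_0$ have Frobenius norms $\lesssim\sqrt v\,\Gamma_l$, and the off-diagonal ones have Frobenius norms $\lesssim\sqrt\theta\,[\nabla z]$. This gives
\[
|\cA\oL|\lesssim\sqrt v\,[\nabla z]\lesssim\eps,
\]
which is the second claim of Lemma~\ref{drift}.

The $(a,b)$ entry of $\sum_\alpha Z_\alpha GZ_\alpha$ has modulus at most $|\nabla z_a||\nabla z_b||G_{ab}|$. Since $\lambda\sqrt{\tp+w}\lesssim1$,
\begin{equation}\label{Xi}
\|\Xi_{ll}\|_F\lesssim\Gamma_l,\qquad \|\Xi_{12}\|_F\lesssim\eps\big(\sqrt{\theta\tp}+\lambda\sqrt w\big)\lesssim\eps .
\end{equation}
By~\eqref{Wbd}, \eqref{Gam} and~\eqref{Xi}, $|f^T\diag(G\Xi G)|=|\Tr W\Xi|\lesssim\eps[f]$. Thus~\eqref{resp} applies to $\cA g$ with $b=\eps$. In particular, all entries of $S\cA g$ are $\lesssim\eps$ in modulus.

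\subsection{Derivatives of $K$}
Let $n_{11}=p$, $n_{22}=\tp$ and $n_{12}=\nu/\theta$. Multiplying out the blocks and using~\eqref{Xi}, we have
\begin{gather*}
\|(G\Xi G)_{11}\|_F\lesssim\rho^2\Gamma_1+\rho\eps,\qquad \|(G\Xi G)_{22}\|_F\lesssim\rho\Gamma_1+\|\tQ\|\eps,\\
\|(G\Xi G)_{12}\|_F\lesssim\|R\|(\rho\Gamma_1+\Gamma_2)+\rho\|\Xi_{12}\|_F .
\end{gather*}
By~\eqref{Gam} and~\eqref{Xi}, each of these is $\lesssim\eps\sqrt{n_{ll'}}$. By~\eqref{Wbd}, the same bound holds for the blocks of $G\diag(S\cA g)G$ and of the family $GZ_\alpha G$. It therefore holds for $\cA G$.

Next, $\sum_\alpha|(GX_\alpha G)_{ab}|^2=(KSK)_{ab}$, and the sum of these numbers over block $ll'$ is $\lesssim n_{ll'}$. Since $\cA K_{ab}=2\,\mathrm{Re}(\overline{G_{ab}}\,\cA G_{ab})+|\nabla G_{ab}|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{K1}
\textstyle\sum_{(a,b)\text{ in block }ll'}\big|(\cA K-KSK)_{ab}\big|\lesssim\eps\,n_{ll'} .
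\end{equation}

Let $F$ be a fixed real symmetric matrix whose entries in block $ll'$ have modulus at most $c_{ll'}$. We have $\Tr F\partial_\alpha K=2\Tr[(F\odot G)\partial_\alpha G]$. Applying~\eqref{grad} to the $X_\alpha$ part and Cauchy--Schwarz to the $Z_\alpha$ part, we get
\begin{equation}\label{K2}
|\Tr F\nabla K|\lesssim c_{11}(\lambda\rho\sqrt p+\eps p)+c_{12}(\rho\sqrt v+\eps w)+c_{22}(\lambda\sqrt{\tp}+\eps\tp).
\end{equation}

We also need an entrywise bound. For a fixed $f$, $((\partial_\alpha K)f)_a=-2\,\mathrm{Re}[W(X_\alpha+Z_\alpha)G]_{aa}$. Let $q_1,q_2$ be the norms of the two parts of column $a$ of $G$. The two parts of column $a$ of $W$ have norms at most $\rho|f|_1q_1+\|R\||f|_2q_2$ and $\|R\||f|_1q_1+|f|_2q_2$. As $\Gamma_l\lesssim\lambda$ and $\lambda\|R\|\le\sqrt\theta\rho$,
\[
|((\nabla K)f)_a|\lesssim\lambda\big(|f|_1q_1^2+|f|_2q_2^2\big)+\sqrt\theta\,\big(\rho|f|_1+|f|_2\big)q_1q_2 .
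\]
Insert the bounds that define type $l$, and let $t_{ll'}$ be the sum of the right-hand side over $a$ on side $l'$. Then
\begin{equation}\label{K3}
\begin{gathered}
t_{11}\lesssim\lambda p+\rho\sqrt{pv}\lesssim\rho\sqrt p,\qquad t_{22}\lesssim\lambda\tp+\sqrt{\tp v}\lesssim\sqrt{\tp},\\
\theta(t_{12}+t_{21})\lesssim\lambda\nu+\theta\rho\sqrt{\tp v}+\theta\sqrt{pv}\lesssim\lambda\nu+\sqrt{\theta\rho v}\lesssim\min\{\lambda,\sqrt{\theta\rho\nu}\}.
\end{gathered}
\end{equation}

\subsection{Derivatives of $V$, $x$ and $y$}
Regard the scalars of Lemma~\ref{ident} as functions of $(\tau,g,K)$. Let $\cD$ be the derivative at $t=0$ along the curve
\[
\big(\tau-t,\ g,\ K(I-tSK)^{-1}\big).
\]
The relations~\eqref{ward} hold along this curve, with $|z|$ replaced by $(I-tSK)|z|$. Hence Lemma~\ref{ident} holds along it too. Along the curve, $x$ and $\oK$ are constant and $V$ changes by $\log\det(I-tSK)$. Thus
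\[
\cD K=KSK,\qquad \cD x=\cD y=0,\qquad \cD V=-v .
\]
Write $\err(f)=|\nabla f|+|\cA f-\cD f|$. It remains to prove that $\err(V)\lesssim\eps\sqrt\nu$ and $\err(\log x)+\err(\log y)\lesssim\sqrt\eps$. Note that $\cA-\cD$ obeys It\^o's chain rule and annihilates $\tau$.

First, \eqref{resp} with $b=\lambda$ and $b=\eps$, together with $m=2\zeta\tw+\tau k$, gives
\[
\err(\log x)\lesssim\sqrt\eps,\qquad \err(\log\tw)+\err(\log m)\lesssim h(\lambda+\eps)\lesssim\eps\sqrt\nu .
\]

Next, with $K_\alpha=\partial_\alpha K$,
\begin{align*}
\partial_\alpha V'&=\Tr UK_\alpha, & (\cA-\cD)V'&=\Tr U(\cA K-KSK)+\tfrac12\textstyle\sum_\alpha\Tr(K_\alpha U)^2,\\
\partial_\alpha r&=\phi_1^TK_\alpha\phi_1, & (\cA-\cD)r&=\phi_1^T(\cA K-KSK)\phi_1+\textstyle\sum_\alpha(K_\alpha\phi_1)^TU(K_\alpha\phi_1).
\end{align*}
Apply~\eqref{K1} and~\eqref{K2} with $F=U$, using~\eqref{Ubd}. Apply them also with $F=\phi_1\phi_1^T/r$, for which $c_{11}\lesssim1/p$, $c_{12}\lesssim\theta$ and $c_{22}\lesssim\theta^2p$. The terms that are linear in the derivatives of $K$ are then $\lesssim\eps\sqrt\nu$ for $V'$ and $\lesssim r(\eps+\lambda\rho/\sqrt p)$ for $r$. For the quadratic terms, \eqref{K3} gives
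\begin{align*}
\textstyle\big|\sum_\alpha\Tr(K_\alpha U)^2\big|&\lesssim\theta^2(t_{12}^2+t_{21}^2+t_{11}t_{22})\lesssim\theta\rho\sqrt\nu\lesssim\eps\sqrt\nu,\\
\textstyle r^{-1}\big|\sum_\alpha(K_\alpha\phi_1)^TU(K_\alpha\phi_1)\big|&\lesssim p^{-1}\big(\theta^2\tp\,t_{11}^2+\theta t_{11}t_{12}+\theta^2p\,t_{12}^2\big)\lesssim\eps+\lambda\rho/\sqrt p .
\end{align*}
Hence
\[
\err(V')\lesssim\eps\sqrt\nu,\qquad \err(\log r)\lesssim\eps+\lambda\rho/\sqrt p\lesssim\sqrt\eps .
\]

Finally, the first two derivatives of $t\mapsto\log(1+e^t)$ at $t=\log(mr)$ are at most $mr/(1+mr)\asymp\theta p/\gamma$. Therefore
\[
\err\big(\log(1+\tau mr)\big)\lesssim\frac{\theta p}{\gamma}\Big(\eps+\frac{\lambda\rho}{\sqrt p}\Big)\lesssim\eps\sqrt\nu+\lambda h\lesssim\eps\sqrt\nu .
\]
By Lemma~\ref{ident}, $V=V'+2\log\tw-\log(1+\tau mr)$ and $\log y=V-V'+\log r$. The two required bounds follow, and Lemma~\ref{drift} is proved.\hfill$\square$

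\section{Proof of Theorem~\ref{th2}}\label{appB}
We keep the units $s=1$. Inequality~\eqref{nlow} follows from Lemma~\ref{sizes} and $\Theta\ge\zeta$.

\subsection{Sufficiency}
By Theorem~\ref{th1}, the distance in part 1) is $\lesssim(\beta e^{V_*}/V_*)^{1/2}$. Also $\log(1/\beta)\ge\log\neff\ge1$. If $V\le1$, then $V_*=V$ and the bound is at most $(e/\neff)^{1/2}$. Otherwise $1\le V_*\le\log(1/\beta)$. Since $e^t/t$ increases for $t\ge1$, the bound is then at most $(\log(1/\beta))^{-1/2}$. This proves part 1) and the ``if'' halves of parts 2) and 3).

\subsection{Necessity}
Suppose that along a subsequence $\neff$ is bounded and either $\zeta\to0$ or $\zeta\to\infty$. Constants may now depend on the bound for $\neff$. We show that $L=L_\zeta(H)$ has an exponential tail on the scale of its fluctuations.

\subsubsection{Tightness}
By Lemma~\ref{sizes}, $k$, $\varsigma_N(A)$ and $\tw D$ are bounded. Hence $\zeta\le\Theta\le\zeta+2\tw D\le\zeta+O(1)$. Also $\beta<1$ and $\beta_0\lesssim\tw D/\Theta^2$, so $\beta\lesssim(1+\zeta)^{-2}$. If $V\le1$, then $V_*\le\neff\beta$. If $V>1$, then $\beta\gtrsim1$ and $V_*\lesssim1$. In both cases $V_*\lesssim\beta$, and Theorem~\ref{th1} gives
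\begin{equation}\label{tight}
(1+\zeta)\,\E|L-\oL|\lesssim1 .
\end{equation}

\subsubsection{Few small singular values}
Let $\ell=\zeta\Tr(\zeta I+HH^H)^{-1}$. It increases with $\zeta$ and equals $\zeta\partial_\zeta L_\zeta$. So Theorem~\ref{th1} gives, for $\zeta'>\zeta$,
\[
\log(\zeta'/\zeta)\,\E\ell\le\oL(\zeta')-\oL(\zeta)+2c_\kappa .
\]
With $\zeta'=2\zeta$ the difference on the right is at most $\zeta x\le D$. Hence $\E\ell\lesssim1$.

If $\zeta\to0$, more is true. By~\eqref{dtheta} and $m\ge2\sqrt{\zeta\Theta}$,
\[
\partial_\zeta\Theta\lesssim\frac1{m\beta_0}\le\frac{(\Theta+\varsigma_N(A)^2)^2}{\sqrt{\zeta\Theta}}
\]
at every noise power. As $\zeta^{-1/2}$ is integrable at zero, $\Theta$ stays bounded up to some constant $\zeta'>0$. By~\eqref{mono}, $\oL(\zeta')-\oL(\zeta)\le2\Theta(\zeta')\lesssim1$. Therefore $\E\ell\to0$.

\subsubsection{At least one small singular value}
Write $H=H'+X$, where $X$ is i.i.d.\ $\mathcal{CN}(0,1)$ and $H'=A+Y'$ is independent of $X$. We claim that
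\begin{equation}\label{least}
\E\,\varsigma_N(H')^2\le\varsigma_N(A)^2+\kappa(k+1).
\end{equation}
Let $B$ have singular values $b_j$, with $b_N$ simple. In its singular bases, the coefficient of $t^2$ in $\varsigma_N(B+tY')^2$ is
\[
\sum_{j\le M}|Y'_{Nj}|^2-\sum_{j<N}\frac{|b_N\overline{Y'_{jN}}+b_jY'_{Nj}|^2}{b_j^2-b_N^2}.
\]
By circular symmetry, its mean is at most $\sum_{j\ge N}\E|Y'_{Nj}|^2\le\kappa(k+1)$. The function $\varsigma_N(B)^2-\|B\|_F^2$ is a minimum of concave functions. So the singular part of the Hessian of $\varsigma_N^2$ is nonpositive, and the bound holds in the sense of distributions. Mollifying and integrating along the heat flow gives~\eqref{least}.

\subsubsection{Resampling one row}
Choose a unit vector $u$, depending only on $H'$, with $\|u^HH'\|=\varsigma_N(H')$. Complete it to a unitary matrix $[u,u_\perp]$ and put $H_\perp=u_\perp^HH$. Given $(H',H_\perp)$, the vector $\xi=H^Hu$ is complex Gaussian with identity covariance, and its mean has norm $\varsigma_N(H')$. This norm is tight by~\eqref{least}. The Schur complement formula gives
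\[
L=\log\det(\zeta I+H_\perp H_\perp^H)+\log(\zeta+\xi^HB\xi),\qquad B=\zeta(\zeta I+H_\perp^HH_\perp)^{-1}.
\]
Here $B=\Pi+B'$, where $\Pi$ is a projection of rank $k+1$ and $B'\succeq0$. By interlacing, $\Tr B'\le\ell$. Replace $\xi$ by a conditionally independent copy $\xi'$. This produces a variable $L'$ with the same law as $L$. Fix $t>0$.

If $\zeta\to0$, the contributions of $\zeta$ and $B'$ tend to zero in probability. The event $\{\|\Pi\xi\|^2\le e^{-t}/2,\ \|\Pi\xi'\|^2\ge1\}$ has probability $\gtrsim e^{-(k+1)t}$.

If $\zeta\to\infty$, both quadratic forms are tight, and $\zeta(L'-L)-(\xi'^HB\xi'-\xi^HB\xi)\to0$ in probability. Given all the other variables, $\xi'^HB\xi'$ exceeds any $t'>0$ with probability at least $e^{-t'}$.

In both cases, with a constant independent of $t$,
\[
\liminf\PP\big((1+\zeta)(L'-L)\ge t\big)\gtrsim e^{-(k+1)t},
\]
where we have passed to a subsequence on which $k$ is constant. Suppose that $\dist(\zeta)\to0$. By~\eqref{tight}, the Gaussian laws that approximate $(1+\zeta)L$ have bounded variance. The same probability is then at most $2e^{-ct^2}+o(1)$ for some $c>0$. This is a contradiction for large $t$, and part 2) follows.

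For part 3), suppose that $\neff$ is bounded at some $\zeta<\zeta_{\max}$ along a subsequence. If $\zeta$ is unbounded, apply part 2) along a further subsequence. Otherwise $\Theta$ and $\varsigma_N(A)$ are bounded. By~\eqref{dtheta}, $\Theta$ remains bounded at every smaller noise power $\zeta'$. There $\beta\asymp\beta_0\gtrsim1$, so $\neff\lesssim1$. Choosing $\zeta'\to0$ and applying part 2) completes the proof.\hfill$\square$

\end{document}
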